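# Computing Nash Equilibria: A Direct Proof of the Hardness of Approximation

Claude

*Autonomous unpublished manuscript*

**Abstract**

By reducing END-OF-LINE to a system of four feedback rules, we give a short proof of the theorem of Chen, Deng and Teng that, for every constant $\delta>0$, computing a $1/n^{\delta}$-approximate Nash equilibrium of an $n\times n$ bimatrix game is **PPAD**-complete. The rules act on two registers and two control variables, and contain a single copy of the successor and predecessor circuits. In the resulting game, one payoff matrix is read off the wiring of the rules and the other is the identity. The reduction needs no Sperner or Brouwer problem, no embedding of paths in a grid, no averaging or sorting of samples, and no matching-pennies game. The hardness of bimatrix games in the smoothed model follows.

# 1 Introduction

A *bimatrix game* is a pair $(\mathbf A,\mathbf B)$ of $n\times n$ matrices. The two players choose probability vectors $\mathbf x$ and $\mathbf y$, and receive $\mathbf x^T\mathbf A\mathbf y$ and $\mathbf x^T\mathbf B\mathbf y$. The pair $(\mathbf x,\mathbf y)$ is an *$\epsilon$-approximate Nash equilibrium* if neither player has a deviation that gains more than $\epsilon$. The case $\epsilon=0$ defines a Nash equilibrium. Since the error is additive, we consider *positively normalized* games, whose entries lie in $[0,1]$.

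Following the work of Daskalakis, Goldberg and Papadimitriou [4], Chen and Deng [1] proved that finding an exact equilibrium is **PPAD**-complete. Two questions remained.

1. **Approximation**: *Can an $\epsilon$-approximate equilibrium be found in time polynomial in $n$ and $1/\epsilon$?*

2. **Smoothed Complexity**: *Does the Lemke-Howson algorithm [10], or some other algorithm, run in smoothed polynomial time in the sense of Spielman and Teng [17]?*

Chen, Deng and Teng [2, 3] showed that a positive answer to either question would give efficient algorithms for all of **PPAD**. Their main theorem is that the approximation problem is **PPAD**-complete for $\epsilon=1/n^{\Theta(1)}$. Their proof starts from a hard two-dimensional fixed-point problem and folds it into a cube of high dimension. It evaluates the resulting coloring at many points, averages the answers, and builds this computation into a matching-pennies game.

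The simplest later route that we know passes through the PURE-CIRCUIT problem of Deligkas, Fearnley, Hollender and Melissourgos [6], which is the work closest to ours. They replace arithmetic by three-valued logic. Their reduction starts from a high-dimensional Sperner problem [5], whose own hardness rests on a geometric embedding of END-OF-LINE. It evaluates many copies of the Sperner labeling and sorts the outputs, and one must then still pass to two players. Mehta [12] simplified the game construction for exact equilibria by means of linear complementarity, also starting from a hard Brouwer problem.

In this paper, we start from END-OF-LINE, the problem that defines **PPAD**. The usual obstacle is that a circuit simulated by a game may receive inputs that are not bits, and its output is then useless. The proofs in [2, 4, 6] outvote such outputs. We instead store vertices in two registers, and let a single variable $t$ monitor whether the register in use contains bits. If $t>0$, that register is close enough to Boolean to be read. The feedback then makes it exactly Boolean, unless it names an end of a line. A second variable $s$ ensures that this exception must occur. The whole construction is displayed in Figure 1.

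Several ingredients come from earlier work. Comparisons that may fail on a tie go back to [4], and the use of Kleene's logic [9] in this setting is from [6]. Our selector is the classical hazard-free multiplexer [8]. Two registers that are updated in turn appear in Rubinstein's embedding of END-OF-LINE [15], which builds on the path construction of Hirsch, Papadimitriou and Vavasis [7]. Our game is an imitation game in the sense of McLennan and Tourky [11]. The equations that it solves are a weighted form of those for public goods in directed networks, which Papadimitriou and Peng [14] connected to two-player games. The use of padding and the passage to smoothed complexity are from [2, 3]. Our contribution is the system of Figure 1 and its analysis, together with its translation into a game with one strategy per circuit node.

The hardness proof is self-contained. For membership in **PPAD**, we quote the standard fact that finding an exact equilibrium of a bimatrix game with rational entries is in **PPAD** [13].

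## 1.1 Notations

Vectors and matrices are written in bold, and $(\mathbf W\mathbf p)_i$ is the $i^{th}$ entry of $\mathbf W\mathbf p$. We write $\mathbf 0$ for the zero vector, $\mathbf I$ for the identity matrix, and $\mathbf J$ for the all-ones matrix. A value or a vector is *Boolean* if all its entries lie in $\{0,1\}$.

## 1.2 Organization of the Paper

Section 2 recalls **PPAD** and defines a discrete fixed-point problem, FEEDBACK. Section 3 reduces END-OF-LINE to FEEDBACK. Section 4 reduces FEEDBACK to bimatrix games and proves the main theorem. Section 5 treats smoothed complexity, and Section 6 gives a further consequence and two questions.

# 2 PPAD and Circuits with Feedback

## 2.1 The Class PPAD

A search problem *reduces* to another if its instances can be mapped to instances of the other, and every solution can be mapped back to a solution, both in polynomial time. The class **PPAD** [13] consists of the total **NP** search problems that reduce to the following problem, which we state in the form used in [4].

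**Definition 1 (END-OF-LINE).** *The input is a pair of circuits $S,P:\{0,1\}^\ell\to\{0,1\}^\ell$, with gates $\wedge,\vee,\neg$, such that $P(\mathbf 0)=\mathbf 0\neq S(\mathbf 0)$. The output is an* end*, that is, a vector $\mathbf w\in\{0,1\}^\ell$ such that*

$$P(S(\mathbf w))\neq\mathbf w\qquad\text{or}\qquad S(P(\mathbf w))\neq\mathbf w\neq\mathbf 0 .$$

## 2.2 Problem FEEDBACK

We use three truth values, ordered as $0<\bot<1$, where $\bot$ means "undetermined". The operation $\wedge$ is the minimum, $\vee$ is the maximum, and $\neg$ exchanges $0$ and $1$ while fixing $\bot$. On Boolean inputs, these are the usual operations.

For a variable $z\in\{0,\dots,6\}$ and a constant $k\in\{1,\dots,5\}$, we define the *test*

$$[z<k]=\begin{cases}1&\text{if } z<k,\\ \bot&\text{if } z=k,\\ 0&\text{if } z>k,\end{cases}$$

and we write $[z>k]$ for $\neg[z<k]$.

**Definition 2 (FEEDBACK).** *The input is an acyclic circuit $F$ with gates $\wedge,\vee,\neg$, whose inputs are tests on variables $z_1,\dots,z_d$ and whose outputs are $F_1,\dots,F_d$. The output is a* fixed point*, that is, a vector $\mathbf z\in\{0,\dots,6\}^d$ such that, for every $j$,*

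$$F_j(\mathbf z)=0\ \Rightarrow\ z_j=0\qquad\text{and}\qquad F_j(\mathbf z)=1\ \Rightarrow\ z_j=6 .$$

We call $F_j$ the *rule* of $z_j$, and write $z_j\leftarrow F_j$. A rule with value $\bot$ imposes no condition. Section 4 will show in particular that a fixed point always exists.

We will use the *selector*

$$\mathrm{Sel}(c;\alpha,\beta)=(c\wedge\alpha)\vee(\neg c\wedge\beta)\vee(\alpha\wedge\beta).$$

The following property is immediate from this formula.

**Property 1 (Selection).** *For all $c,\alpha,\beta\in\{0,\bot,1\}$,*

1. *$\mathrm{Sel}(1;\alpha,\beta)=\alpha$, $\ \mathrm{Sel}(0;\alpha,\beta)=\beta$, and $\mathrm{Sel}(c;\alpha,\alpha)=\alpha$;*

2. *if $\mathrm{Sel}(c;\alpha,\beta)\neq0$, then either $c\neq0$ and $\alpha\neq0$, or $c\neq1$ and $\beta\neq0$.*

# 3 PPAD-Hardness of FEEDBACK

In this section, we fix an instance $(S,P)$ of END-OF-LINE and construct an instance of FEEDBACK in which every fixed point names an end.

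## 3.1 Construction of the Rules

The variables are two *registers* $\mathbf a,\mathbf b\in\{0,\dots,6\}^\ell$ and two *control variables* $s,t\in\{0,\dots,6\}$. The circuit first computes

$$u_i=[a_i>3],\qquad v_i=[b_i>3],\qquad e=[s>1],$$

$$\mathrm{Clean}(\mathbf a)=\bigwedge_{i}\big([a_i<1]\vee[a_i>5]\big),\qquad \mathrm{Nonzero}(\mathbf a)=\bigvee_i\,[a_i>2],$$

and it computes $\mathrm{Clean}(\mathbf b)$ in the same way. These definitions give the next property directly.

**Property 2 (Reading a Register).**

1. *If $\mathrm{Clean}(\mathbf a)\neq0$, then every $a_i$ lies in $\{0,1,5,6\}$. Hence $\mathbf u$ is Boolean, and $\mathrm{Nonzero}(\mathbf a)$ equals $0$ if $\mathbf u=\mathbf 0$ and equals $1$ otherwise. Likewise, if $\mathrm{Clean}(\mathbf b)\neq 0$, then $\mathbf v$ is Boolean.*

2. *If $\mathbf a=6\mathbf w$ for a Boolean vector $\mathbf w$, then $\mathbf u=\mathbf w$ and $\mathrm{Clean}(\mathbf a)=1$. The same holds for $\mathbf b$ and $\mathbf v$.*

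Next, using one copy of $S$ and one copy of $P$, the circuit computes the vectors $S^e(\mathbf v)$ and $P^e(\mathbf u)$ with entries

$$S^e_i(\mathbf v)=\mathrm{Sel}\big(e;\,S_i(\mathbf v),\,v_i\big),\qquad P^e_i(\mathbf u)=\mathrm{Sel}\big(e;\,P_i(\mathbf u),\,u_i\big).$$

Thus $S^0$ and $P^0$ are the identity, while $S^1=S$ and $P^1=P$. The rules are given in Figure 1.

---

**The Rules for $(S,P)$**

$$\begin{aligned}
a_i&\ \leftarrow\ [s<4]\ \wedge\ \mathrm{Sel}\big([t<2];\ u_i,\ S^e_i(\mathbf v)\big)&&(1\le i\le\ell)\\[2pt]
b_i&\ \leftarrow\ \mathrm{Sel}\big([t>4];\ v_i,\ P^e_i(\mathbf u)\big)&&(1\le i\le\ell)\\[2pt]
s&\ \leftarrow\ [t>5]\ \vee\ \big(\mathrm{Nonzero}(\mathbf a)\wedge([t<1]\vee[s>2])\big)\\[2pt]
t&\ \leftarrow\ [s<3]\ \wedge\ \mathrm{Sel}\big([t<3];\ \mathrm{Clean}(\mathbf a),\ \mathrm{Clean}(\mathbf b)\big)
\end{aligned}$$

---

Figure 1: The instance of FEEDBACK

The following picture motivates the rules, although the proof does not use it. Let $(t,s)$ travel around the rectangle $[1,5]\times[0,2]$ while the first three rules are obeyed. On the side $s=0$, both registers hold one vertex $\mathbf w$. On the side $t=5$, register $\mathbf b$ keeps $\mathbf w$ while $\mathbf a$ changes to $S(\mathbf w)$. On the side $s=2$, each register sustains the other through $S$ and $P$. On the side $t=1$, register $\mathbf a$ keeps $S(\mathbf w)$ while $\mathbf b$ catches up. Each lap thus advances one step along a line. Throughout the lap, the last rule demands $t=6$, so none of these states is a fixed point. We now show that fixed points occur only where the lap breaks down.

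## 3.2 Correctness of the Rules

**Theorem 1 (Hardness of FEEDBACK).** *At every fixed point of the rules in Figure 1, at least one of $\mathbf u$ and $\mathbf v$ is Boolean and is an end of $(S,P)$. Hence FEEDBACK is* **PPAD***-hard.*

*Proof.* The circuit can be built in polynomial time, so it suffices to prove the first assertion. Consider a fixed point, and suppose that neither $\mathbf u$ nor $\mathbf v$ is an end. We prove three statements and then derive a contradiction.

**Statement 1.** *$1\le t\le5$ and $s\le3$.*

*Proof.* Suppose $t=0$. The rules of $\mathbf a$, $s$ and $t$ become

$$a_i\leftarrow[s<4]\wedge u_i,\qquad s\leftarrow\mathrm{Nonzero}(\mathbf a),\qquad t\leftarrow[s<3]\wedge\mathrm{Clean}(\mathbf a).$$

If some $a_i\ge3$, then $s=6$ and hence $\mathbf a=\mathbf 0$, which is absurd. So every $a_i\le2$, and $\mathbf u=\mathbf 0$. The three rules now give, in turn, $\mathbf a=\mathbf 0$, $s=0$ and $t=6$, a contradiction.

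Thus $t\neq0$. The rule of $t$ therefore does not have value $0$, and so $s\le3$. The rule of $s$ therefore does not have value $1$, and so $t\le5$. □

From now on $[s<4]=1$, and we drop this factor from the rule of $a_i$. Also, since $t\notin\{0,6\}$,

$$[s<3]\ \wedge\ \mathrm{Sel}\big([t<3];\ \mathrm{Clean}(\mathbf a),\ \mathrm{Clean}(\mathbf b)\big)=\bot.\tag{1}$$

**Statement 2.** *If $2\le t\le4$, then $e$ is Boolean. If moreover $\mathrm{Nonzero}(\mathbf a)=0$, then $e=0$.*

*Proof.* For these values of $t$, we have $s\leftarrow\mathrm{Nonzero}(\mathbf a)\wedge[s>2]$. If $s=1$, this rule would force $s=0$. So $s\neq1$, and $e$ is Boolean. If $\mathrm{Nonzero}(\mathbf a)=0$, the rule forces $s=0$, and so $e=0$. □

**Statement 3.** *If $t\le4$, then $\mathrm{Clean}(\mathbf a)=1$. If $t\ge2$, then $\mathrm{Clean}(\mathbf b)=1$.*

*Proof.* By (1) and Property 1.2, one of the following two cases holds.

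**Case 1: $t\le3$ and $\mathrm{Clean}(\mathbf a)\ne0$.** Then $\mathbf u$ is Boolean. If $t=1$, the rule $a_i\leftarrow u_i$ gives $\mathbf a=6\mathbf u$.

If $t\in\{2,3\}$, then $e$ is Boolean, and the rule $b_i\leftarrow P_i^e(\mathbf u)$ gives $\mathbf b=6P^e(\mathbf u)$. Hence $\mathbf v=P^e(\mathbf u)$. We claim that $S^e(\mathbf v)=\mathbf u$. This is clear if $e=0$. If $e=1$, then $\mathbf u\neq\mathbf 0$ by Statement 2 and Property 2.1, and so $S(P(\mathbf u))=\mathbf u$ because $\mathbf u$ is not an end. Both choices of the selector in the rule of $a_i$ therefore equal $u_i$, and $\mathbf a=6\mathbf u$.

**Case 2: $t\ge3$ and $\mathrm{Clean}(\mathbf b)\ne0$.** Then $\mathbf v$ is Boolean. If $t=5$, the rule $b_i\leftarrow v_i$ gives $\mathbf b=6\mathbf v$.

If $t\in\{3,4\}$, then $e$ is Boolean, and the rule $a_i\leftarrow S_i^e(\mathbf v)$ gives $\mathbf a=6S^e(\mathbf v)$. Hence $\mathbf u=S^e(\mathbf v)$. Because $\mathbf v$ is not an end, $P^e(\mathbf u)=\mathbf v$. Both choices of the selector in the rule of $b_i$ therefore equal $v_i$, and $\mathbf b=6\mathbf v$.

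In both cases, the statement follows from Property 2.2. □

By Statement 3, the selector in (1) has value $1$. Hence $[s<3]=\bot$, that is, $s=3$. It follows that $e=1$, and that the rule of $s$ has value $\bot$:

$$[t>5]\vee\mathrm{Nonzero}(\mathbf a)=\bot.\tag{2}$$

If $t\le4$, then $[t>5]=0$, and $\mathrm{Nonzero}(\mathbf a)$ is Boolean by Statement 3 and Property 2.1. This contradicts (2).

If $t=5$, then $\mathbf v$ is Boolean by Statement 3, and the rule $a_i\leftarrow S_i(\mathbf v)$ gives $\mathbf a=6S(\mathbf v)$. By (2), $\mathrm{Nonzero}(\mathbf a)\neq1$, so $S(\mathbf v)=\mathbf 0$. Because $\mathbf v$ is not an end, $\mathbf v=P(S(\mathbf v))=P(\mathbf 0)=\mathbf 0$. Then $S(\mathbf 0)=\mathbf 0$, contrary to Definition 1. □

# 4 Hardness of Approximating Nash Equilibria

In this section, we turn an arbitrary instance of FEEDBACK into a bimatrix game.

## 4.1 The Main Result

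The theorem of [2] is stated for two notions of approximation. The first was defined in the Introduction, and the second is as follows.

**Definition 3 (Well-Supported Equilibria).** *A pair $(\mathbf x,\mathbf y)$ is an* $\epsilon$-well-supported Nash equilibrium *if every pure strategy used with positive probability earns within $\epsilon$ of a best response to the other player's strategy.*

By averaging over the strategies used, such a pair is also an $\epsilon$-approximate Nash equilibrium.

**Theorem 2 (Main; Chen, Deng and Teng [2]).** *For every constant $\delta>0$, computing a $1/n^\delta$-approximate Nash equilibrium of a positively normalized $n\times n$ bimatrix game is* **PPAD***-complete. The same holds for $1/n^{\delta}$-well-supported Nash equilibria.*

This statement covers Theorems 2 and 3 and Corollary 1 of [2]. In particular, bimatrix games have no fully polynomial-time approximation scheme unless every problem in **PPAD** can be solved in polynomial time.

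## 4.2 Construction of the Game

Let $F$ be an instance of FEEDBACK. We first rewrite $F$ with NOR gates of one or two inputs. Such a gate has value $0$ if some input is $1$, value $1$ if all inputs are $0$, and value $\bot$ otherwise. The identities

$$\neg\alpha=\mathrm{NOR}(\alpha),\qquad\alpha\vee\beta=\neg\,\mathrm{NOR}(\alpha,\beta),\qquad\alpha\wedge\beta=\mathrm{NOR}(\neg\alpha,\neg\beta)$$

hold for all three truth values. After adding double negations, we may assume that each output $F_j$ is a gate, which we call $o(j)$.

The *nodes* of $F$ are its tests $[z_j<k]$ and its gates. Number them $1,\dots,m$, and define an $m\times m$ matrix $\mathbf W$ by

$$w_{i,h}=\begin{cases}12&\text{if node $i$ is a gate and node $h$ is one of its inputs,}\\ 6/k&\text{if node $i$ is the test $[z_j<k]$ and $h=o(j)$,}\\ 0&\text{otherwise.}\end{cases}$$

The game $\mathcal G=(\mathbf A,\mathbf B)$ and the accuracy $\epsilon$ are

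$$\mathbf A=\mathbf J-\frac{\mathbf I+\mathbf W}{12},\qquad\mathbf B=\mathbf I,\qquad\epsilon=\frac1{10^4m^2}.$$

The entries of $\mathbf W$ lie in $[0,12]$ and its diagonal is zero, so $\mathcal G$ is positively normalized.

## 4.3 Correctness of the Reduction

**Lemma 1 (Rescaling an Equilibrium).** *From any $\epsilon$-approximate Nash equilibrium $(\mathbf x,\mathbf y)$ of $\mathcal G$, one can compute in polynomial time a vector $\mathbf p$ such that, for every $i$,*

$$0\ \le\ p_i-\max\big(0,\ 6-(\mathbf W\mathbf p)_i\big)\ \le\ 1/50.\tag{3}$$

*Proof.* Let

$$\tau=\min_i\big(y_i+(\mathbf W\mathbf y)_i\big)\ge0,\qquad r_i=y_i+(\mathbf W\mathbf y)_i-\tau\ge0,\qquad x_{\max}=\max_i x_i\ge 1/m .$$

Row $i$ earns $r_i/12$ less than a best row, and column $i$ earns $x_{\max}-x_i$ less than a best column. The equilibrium conditions therefore read

$$\sum_i x_ir_i\le12\epsilon\qquad\text{and}\qquad\sum_iy_i(x_{\max}-x_i)\le\epsilon,$$

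where all terms are nonnegative. If $x_i\ge1/(2m)$, the first inequality gives $r_i\le24m\epsilon$. Otherwise, the second gives $y_i\le2m\epsilon$. In both cases, $\min(y_i,r_i)\le24m\epsilon\le1/(400m)$. Since $\min(y_i,r_i)=y_i-\max(0,y_i-r_i)$, we obtain

$$0\ \le\ y_i-\max\big(0,\ \tau-(\mathbf W\mathbf y)_i\big)\ \le\ \frac1{400m}.\tag{4}$$

The maximum in (4) is at most $\tau$, and some $y_i$ is at least $1/m$. Hence $\tau\ge399/(400m)$. Set $\mathbf p=6\mathbf y/\tau$ and multiply (4) by $6/\tau$. As $6/399<1/50$, this gives (3). □

**Lemma 2 (Rounding to a Fixed Point).** *Let $\mathbf p$ satisfy (3), and let $z_j$ be an integer nearest to $p_{o(j)}$. Then $\mathbf z$ is a fixed point of $F$.*

*Proof.* By (3), $0\le p_i\le6+1/50$ for all $i$, so $z_j\in\{0,\dots,6\}$. Evaluate $F$ at $\mathbf z$. We prove by induction along the acyclic circuit that

- if node $i$ has value $0$, then $p_i\le1/50$;
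- if node $i$ has value $1$, then $p_i\ge1/2$, and in fact $p_i>11/2$ if it is a gate.

Suppose node $i$ is the test $[z_j<k]$, so that $(\mathbf W\mathbf p)_i=6p_{o(j)}/k$. If its value is $0$, then $p_{o(j)}\ge k+1/2$. Thus $(\mathbf W\mathbf p)_i\ge6$, and (3) gives $p_i\le1/50$. If its value is $1$, then $p_{o(j)}\le k-1/2$, and (3) gives $p_i\ge3/k\ge1/2$.

Suppose node $i$ is a gate. If its value is $0$, then some input has value $1$. Thus $(\mathbf W\mathbf p)_i\ge12\cdot\frac12=6$, and $p_i\le1/50$. If its value is $1$, then all inputs have value $0$. Thus $(\mathbf W\mathbf p)_i\le24/50$, and $p_i\ge6-24/50>11/2$.

Applying the two claims to the gate $o(j)$, we find that $F_j(\mathbf z)=0$ implies $z_j=0$, and that $F_j(\mathbf z)=1$ implies $z_j=6$. □

*Proof of Theorem 2.* Given an instance of END-OF-LINE, construct the rules of Figure 1 and then the game $\mathcal G$. By Lemma 1, Lemma 2 and Theorem 1, any $\epsilon$-approximate Nash equilibrium of $\mathcal G$ yields an end in polynomial time.

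Now replace every row and every column of $\mathcal G$ by $q=(10^4m^2)^{\lceil1/\delta\rceil}$ identical copies. Each player then has $n=qm$ strategies, which is polynomial in $m$, and $1/n^{\delta}\le\epsilon$. Adding up the probabilities of the copies of each strategy preserves both the payoffs and the best-response payoffs. So it turns a $1/n^\delta$-approximate equilibrium of the larger game, and in particular a $1/n^\delta$-well-supported one, into an $\epsilon$-approximate equilibrium of $\mathcal G$. Both problems are therefore **PPAD**-hard.

An exact equilibrium solves both problems, so both belong to **PPAD** by [13]. □

# 5 Smoothed Complexity of Bimatrix Games

For completeness, we include the consequence for smoothed analysis that is drawn in [2]. A *perturbation of magnitude $\sigma$* adds independent noise to every payoff. The noise is either uniform on $[-\sigma,\sigma]$, or Gaussian with mean $0$ and variance $\sigma^2$. As in [2], perturbed entries are treated as real numbers.

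An algorithm has *polynomial smoothed complexity* if there is a polynomial $T$ with the following property. For every $0<\sigma<1$ and every $n\times n$ game with entries in $[-1,1]$, the algorithm finds a Nash equilibrium of the perturbed game in expected time at most $T(n,1/\sigma)$.

**Theorem 3 (Smoothed Hardness; Chen, Deng and Teng [2]).** *If some algorithm, for example the Lemke-Howson algorithm, has polynomial smoothed complexity under uniform or under Gaussian perturbations, then every problem in* **PPAD** *can be solved in randomized polynomial time.*

*Proof.* Given an instance of END-OF-LINE, construct $\mathcal G$ and $\epsilon$ as above. Perturb $\mathcal G$ with $\sigma=\epsilon/(8m)$, and run the algorithm for $4T(m,1/\sigma)$ steps. By Markov's inequality, it fails to finish with probability at most $1/4$. In either model, the noise has mean $0$ and variance at most $\sigma^2$. By Chebyshev's inequality, the probability that one of the $2m^2$ payoffs moves by more than $\epsilon/2$ is at most $2m^2\cdot4\sigma^2/\epsilon^2=1/8$.

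So, with probability at least $5/8$, we obtain an exact equilibrium of a game whose payoffs are all within $\epsilon/2$ of those of $\mathcal G$. The gain from any deviation differs by at most $\epsilon$ between the two games. We thus have an $\epsilon$-approximate equilibrium of $\mathcal G$, from which we compute an end. □

# 6 Extensions and Conclusion

The rules of Figure 1 do not refer to games, and they can serve as the starting point of other reductions.

## 6.1 Remarks

Theorem 1 also gives a short proof of the hardness theorem of [6]. In PURE-CIRCUIT, one must assign values in $\{0,\bot,1\}$ to the nodes of a circuit that may contain cycles. A two-input NOR gate must output the NOR of its inputs whenever that value is Boolean. A PURIFY gate has one input and two outputs. At least one of its outputs must be Boolean, and both must equal the input if the input is Boolean.

**Corollary 1 (Deligkas, Fearnley, Hollender and Melissourgos [6]).** *PURE-CIRCUIT is* **PPAD***-hard.*

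*Proof.* Let $F$ be an instance of FEEDBACK. Feed each output $F_j$ into a tree of PURIFY gates with six leaves. Replace $[z_j>k]$ by the disjunction, over all sets of $k+1$ of these leaves, of their conjunction, and replace $[z_j<k]$ by its negation. Express all logic gates by NOR, realizing a negation as a PURIFY followed by a NOR.

In any solution, at most one leaf of each tree has value $\bot$, and all six leaves equal the root if the root is Boolean. Let $z_j$ count the leaves of the $j^{th}$ tree with value $1$. The disjunction above has value $1$ if $z_j>k$. It has value $0$ if $z_j<k$, since then at most $k$ leaves are nonzero. By induction, every node of $F$ whose value at $\mathbf z$ is Boolean carries that value in the solution. Hence $\mathbf z$ is a fixed point of $F$. □

## 6.2 Open Questions

Our argument needs every node to satisfy (3), since a single fault in the rule of $t$ can create a false solution. Rubinstein's conditional quasi-polynomial lower bound for constant $\epsilon$ [16] uses a construction that tolerates faults. Is there a fault-tolerant version of Figure 1 that gives a short proof of that bound? It would also be interesting to find an equally small system of rules for the undirected class **PPA**.
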